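\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Kalai's flag inequality for shorter chains\\ and for asymmetric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

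\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $1\le k\le d$, the generalized Hanner polytopes are exactly the proper locally anti-blocking $d$-polytopes with the fewest chains of $k$ faces. We also prove that any $d$-polytope with $-P\subseteq\alpha P$ has at least $(1+1/\alpha)^d\,d!$ flags. The latter follows from a volume inequality whose case $\alpha=1$ is the centrally symmetric conjecture of Faifman, Vernicos and Walsh on Funk balls.
\end{abstract}

\section{Introduction and main theorems}

A centrally symmetric polytope is expected to have a face lattice at least as large as that of a cube. The candidates for the minimum are the \emph{Hanner polytopes}, which are built from copies of $[-1,1]$ by Cartesian products and polarity. Starting from arbitrary segments with $0$ in their interior gives the \emph{generalized Hanner polytopes}. Two conjectures of Kalai (see \cite{Kalai,FVW}) measure size by the shortest and by the longest chains of faces.

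\begin{conj}[$3^d$ conjecture]\label{conj:3d}
A centrally symmetric $d$-polytope has at least $3^d$ non-empty faces.
\end{conj}

\begin{conj}[Flag conjecture]\label{conj:flag}
A centrally symmetric $d$-polytope has at least $2^d\,d!$ flags.
\end{conj}

A polytope $P\subseteq\RR^d$ is \emph{locally anti-blocking} if it contains its orthogonal projection on every coordinate subspace, and \emph{proper} if it has $0$ in its interior. This class contains the unconditional polytopes, and also many with no symmetry. Sanyal and Winter \cite{SW} proved the bound $3^d$ for this class; see also Chambers and Portnoy \cite{CP} for the unconditional case. The bound $2^d\,d!$ is due to Faifman, Vernicos and Walsh \cite{FVW} for unconditional polytopes and to Chor \cite{Chor} for the whole class. In both \cite{SW} and \cite{Chor}, the minimizers are shown to be the generalized Hanner polytopes.

Two recent preprints settle Conjecture~\ref{conj:flag}. OpenAI \cite{OAI} proved the symmetric Mahler conjecture $\vol(K)\vol(K^\circ)\ge 4^d/d!$, with its equality cases. Winter \cite{Winter} proved that every $d$-polytope has at least $(d!)^2\vol(P)\vol((P-P)^\circ)$ flags.

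We go beyond these results in two directions. The first concerns the length of the chains. Let $c_k(P)$ be the number of chains $\emptyset\ne G_1\subsetneq\dots\subsetneq G_k\ne P$ of faces of $P$, and put
\[
 N_{d,k}=\sum_{j=0}^k(-1)^{k-j}\binom kj(2j+1)^d .
\]

\begin{theorem}\label{thm:main}
Let $P\subseteq\RR^d$ be a proper locally anti-blocking polytope and let $1\le k\le d$. Then
\[
 c_k(P)\ge N_{d,k}.
\]
For each such $k$, equality holds if and only if $P$ is a generalized Hanner polytope.
\end{theorem}

Since $N_{d,1}=3^d-1$ and $N_{d,d}=2^d\,d!$, the two extreme cases are the theorems of Sanyal--Winter and of Chor. Our proof of the inequality uses neither of them. The equality case is reduced to that of \cite{SW}.

The second direction concerns the symmetry assumption.

\begin{theorem}\label{thm:asym}
Let $P\subseteq\RR^d$ be a polytope with $0$ in its interior, and suppose that $-P\subseteq\alpha P$ for some $\alpha\ge1$. Then $P$ has at least $(1+1/\alpha)^d\,d!$ flags.
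\end{theorem}

The case $\alpha=1$ is Conjecture~\ref{conj:flag}. For comparison, Winter's inequality and the Mahler inequality for $P-P\subseteq(1+\alpha)P$ give $(4/(1+\alpha))^d\,d!$ flags. That bound is smaller for every $\alpha>1$ and trivial for $\alpha\ge3$, whereas Theorem~\ref{thm:asym} always gives at least $2^{d/\alpha}\,d!$. If $\alpha$ is an integer dividing $d$, the product of $d/\alpha$ centered $\alpha$-dimensional simplices satisfies the hypothesis and has $(1+\alpha)^{d/\alpha}\,d!$ flags. So the exponent $d/\alpha$ is optimal up to a factor $\log_2(1+\alpha)$.

We deduce Theorem~\ref{thm:asym} from an inequality for convex bodies. For a convex body $K$ with $0$ in its interior and $0<\lambda<1$, let
\[
 V_\lambda(K)=\int_{\lambda K}\vol\big((K-x)^\circ\big)\,dx .
\]
Up to normalization, this is the Holmes--Thompson volume of the ball of radius $-\log(1-\lambda)$ about $0$ in the Funk geometry of $K$.

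\begin{theorem}\label{thm:funk}
Let $K\subseteq\RR^d$ be a convex body with $0$ in its interior and $-K\subseteq\alpha K$, where $\alpha\ge 1$, and let $0<\lambda<1$. Let $\rho\in(0,\alpha)$ be the unique solution of $(1+\rho)(\alpha-\rho)^\alpha=(1-\lambda)(\alpha+\lambda)^\alpha$. Then
\[
 V_\lambda(K)\ge\frac1{d!}\left(\Big(1+\frac1\alpha\Big)\log\frac{1+\rho}{1-\lambda}\right)^d .
\]
In particular, if $K=-K$ then $V_\lambda(K)\ge\frac{2^d}{d!}\big(\log\frac{1+\lambda}{1-\lambda}\big)^d$.
\end{theorem}

The last bound is attained by Hanner polytopes. It is the centrally symmetric part of \cite[Conjecture 1.1]{FVW}, proved there for unconditional bodies. It gives the symmetric Mahler inequality as $\lambda\to0$ and Conjecture~\ref{conj:flag} as $\lambda\to1$. Our proof adapts the method of \cite{OAI}, as explained in Section~\ref{sec:sketch}.

We do not prove the inequalities of Theorem~\ref{thm:main} for general centrally symmetric polytopes; in particular, Conjecture~\ref{conj:3d} is not settled here. Nor do we determine the equality cases of Theorem~\ref{thm:funk}.

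\section{Notations and preliminaries}

We write $[d]=\{1,\dots,d\}$, $\pos$ for the positive span, and $\DD$ for the open unit disc. Let $P\subseteq\RR^d$ be a polytope with $0$ in its interior. Faces other than $\emptyset$ and $P$ are \emph{proper}. The face of $P^\circ$ dual to a face $G$ is
\[
 G^*=\{\xi\in P^\circ:\ip x\xi=1\text{ for all }x\in G\}.
\]
A \emph{$k$-chain} is a set of $k$ proper faces totally ordered by inclusion; the empty chain gives $c_0(P)=1$. A \emph{flag} is a $d$-chain $F=\{F_0,\dots,F_{d-1}\}$, indexed by dimension, and we set $F_{-1}=\emptyset$ and $F_d=P$. By binomial inversion, the numbers $N_{d,k}$ are characterized by
\begin{equation}\label{eq:N}
 \sum_{k=0}^dN_{d,k}\binom mk=(2m+1)^d\qquad(m=0,1,2,\dots).
\end{equation}

\subsection{Sketch of the proofs and plan of the paper}\label{sec:sketch}

Sanyal and Winter attach a face to each sign vector, and Chor sorts flags by orthants. In Section~\ref{sec:signs} we attach a sign vector $s(G)\in\{0,\pm1\}^d$ to \emph{every} proper face, using both $G$ and $G^*$. The sign vectors along a flag are either linearly dependent or a basis of $\ZZ^d$. Section~\ref{sec:orient} shows that such a basis has the same orientation as the flag. In Section~\ref{sec:ineq}, a degree argument shows that the cones spanned by these bases tile $\RR^d$. Counting the lattice points of $[-m,m]^d$ then produces $N_{d,k}$ distinct $k$-chains. Equality is treated in Section~\ref{sec:eq}.

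Theorems~\ref{thm:asym} and~\ref{thm:funk} are proved in Section~\ref{sec:funk}. From \cite{OAI} we take the idea of applying a holomorphic mass estimate to high powers of the conformal map of a planar lens. The lens used there is symmetric, and its harmonic measure projects to a uniform distribution. We prescribe two different densities on its upper and lower sides, chosen to match the polar bodies $(K-x)^\circ$. The analytic lemmas are stated in Section~\ref{sec:analytic}, and the lens is constructed in Appendix~\ref{app}.

\subsection{Faces and their signs}\label{sec:signs}

In this subsection and the next, and in Sections~\ref{sec:ineq} and~\ref{sec:eq}, $P\subseteq\RR^d$ is a proper locally anti-blocking polytope. We start with an observation closely related to \cite[Proposition 8]{SW}.

\begin{fact}\label{fact:pos}
If $G$ is a face of $P$, $x\in G$ and $\xi\in G^*$, then $x_i\xi_i\ge0$ for all $i\in[d]$.
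\end{fact}

Indeed, $x-x_ie_i\in P$, so $1-x_i\xi_i=\ip{x-x_ie_i}{\xi}\le1$.

\begin{definition}
The \emph{sign} $s(G)\in\{0,\pm1\}^d$ of a proper face $G$ is defined as follows. For $\sigma=\pm1$, put $s(G)_i=\sigma$ if there are $x\in G$ and $\xi\in G^*$ with $\sigma x_i>0$ and $\sigma\xi_i>0$. If there is no such $\sigma$, put $s(G)_i=0$.
\end{definition}

By Fact~\ref{fact:pos}, at most one $\sigma$ qualifies. For a flag $F$, let $S(F)$ be the $d\times d$ matrix with columns $s(F_0),\dots,s(F_{d-1})$.

\begin{claim}\label{cl:bars}
Let $F$ be a flag. For every non-zero row $i$ of $S(F)$ there are $\sigma_i=\pm1$ and integers $0\le a_i<b_i\le d$ such that:
\begin{enumerate}[label=(\roman*)]
\item $s(F_j)_i=\sigma_i$ for $a_i\le j<b_i$, and the other entries of the row vanish;
\item $x_i=0$ on $F_j$ for $j<a_i$, and $\xi_i=0$ on $F_j^*$ for $j\ge b_i$;
\item for $a_i\le j<b_i$, we have $\sigma_ix_i>0$ on $\relint F_j$ and $\sigma_i\xi_i>0$ on $\relint F_j^*$.
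\end{enumerate}
Moreover, some row has $a_i=0$ and $b_i=d$.
\end{claim}

\begin{proof}
Let $\sigma_i$ be a non-zero entry of row $i$. Let $a_i$ be the least $j$ for which $F_j$ has a point with $\sigma_ix_i>0$. Let $b_i-1$ be the largest $j$ for which $F_j^*$ has a point with $\sigma_i\xi_i>0$. The faces $F_j$ increase and the faces $F_j^*$ decrease, so $s(F_j)_i=\sigma_i$ exactly when $a_i\le j<b_i$. In particular $a_i<b_i$.

By Fact~\ref{fact:pos}, $\sigma_ix_i\ge0$ on $F_{b_i-1}$ and $\sigma_i\xi_i\ge0$ on $F_{a_i}^*$. Together with the choice of $a_i$ and $b_i$ this gives (ii), which completes (i). It also gives (iii), because a non-negative linear function on a polytope either vanishes identically or is positive on the relative interior.

Finally, for $x\in F_0$ and $\xi\in F_{d-1}^*$ we have $\ip x\xi=1$, so $x_i\xi_i>0$ for some $i$. This row has $a_i=0$ and $b_i=d$.
\end{proof}

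Up to the signs of its rows, $S(F)$ is thus a $0/1$ matrix in which the ones of each row are consecutive. Such matrices are totally unimodular \cite[Chapter 19]{Schrijver}. We call $F$ \emph{regular} if $\det S(F)\ne0$, in which case the columns of $S(F)$ form a basis of $\ZZ^d$. For any flag, the last assertion of the claim gives
\begin{equation}\label{eq:norm}
 \Big\|\sum_{j=0}^{d-1}\mu_js(F_j)\Big\|_\infty=\sum_{j=0}^{d-1}\mu_j\qquad\text{whenever all }\mu_j\ge0 .
\end{equation}

\subsection{An orientation lemma}\label{sec:orient}

The proof of the next lemma is modelled on the uniqueness of Lozanovskii's factorization \cite{Loz}, that is, on recovering a boundary point $x$ and its normal $\xi$ from the products $x_i\xi_i$.

\begin{lemma}\label{lem:orient}
Let $F$ be a regular flag and let $p_j\in\relint F_j$ for $0\le j\le d-1$. Then $\det S(F)$ and $\det(p_0,\dots,p_{d-1})$ have the same sign.
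\end{lemma}

\begin{proof}
Put $p_d=0$ and $q_0=0$, and choose $q_l\in\relint F_{l-1}^*$ for $l\in[d]$. For $0\le j,l\le d$ let $\delta_{jl}=1-\ip{p_j}{q_l}$. The set of points $x\in P$ with $\ip x{q_l}=1$ is exactly $F_{l-1}$. Hence $\delta_{jl}=0$ for $j<l$, and $\delta_{jj}>0$.

Since $F$ is regular, Claim~\ref{cl:bars} applies to every row. For $\varepsilon>0$, define $d\times(d+1)$ matrices $U,V$ and a diagonal matrix $D$ by
\[
 U_{ij}=\varepsilon^{j-a_i}\frac{(p_j)_i}{(p_{a_i})_i},\qquad
 V_{il}=\varepsilon^{b_i-l}\frac{(q_l)_i}{(q_{b_i})_i},\qquad
 D_{ii}=\varepsilon^{a_i-b_i}(p_{a_i})_i(q_{b_i})_i .
\]
By Claim~\ref{cl:bars}(iii), both denominators have sign $\sigma_i$, so $D_{ii}>0$. By Claim~\ref{cl:bars}(ii), $U_{ij}=0$ for $j<a_i$ and $V_{il}=0$ for $l>b_i$. Therefore, for $t=(t_0,\dots,t_d)$,
\begin{equation}\label{eq:limit}
 (Ut)_i\to t_{a_i}\quad\text{and}\quad(Vt)_i\to t_{b_i}\qquad\text{as }\varepsilon\to0 .
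\end{equation}

Define $E:\RR^d\to\RR^{d+1}$ by $E(t_1,\dots,t_d)=\big(-\sum_{j\ge1}\varepsilon^jt_j,\,t_1,\dots,t_d\big)$. Every $t$ in its image satisfies $\sum_{j\ge0}\varepsilon^jt_j=0$, and so
\[
 \ip{Ut}{DVt}=\sum_{j,l}\varepsilon^{j-l}(1-\delta_{jl})t_jt_l=-\sum_{j\ge l}\varepsilon^{j-l}\delta_{jl}t_jt_l .
\]
For small $\varepsilon$, the right-hand side is a negative definite quadratic form. On the other hand, $Ut=\mu Vt$ with $\mu\ge0$ implies $\ip{Ut}{DVt}\ge0$. Thus $(\mu V-U)E$ is invertible for all $\mu\in[0,1]$. Consequently $\det((V-U)E)$ and $\det(-UE)$ have the same sign.

Put $\sigma=\prod_i\sigma_i$. The $(i,j)$ entry of $-UE$ is $\varepsilon^{j-a_i}(p_0-p_j)_i/(p_{a_i})_i$, so $\det(-UE)$ has the sign of
\[
 \sigma\det(p_0-p_1,\dots,p_0-p_d)=\sigma\det(p_0,\dots,p_{d-1}).
\]
By \eqref{eq:limit}, as $\varepsilon\to0$ the map $(V-U)E$ converges to the map whose $i$th coordinate is
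\[
 t_{b_i}-t_{a_i}=\sigma_i\sum_{j=0}^{d-1}(t_{j+1}-t_j)\,s(F_j)_i,\qquad\text{where }t_0=0 .
\]
The determinant of this limit is $\sigma\det S(F)\ne0$, and the lemma follows.
\end{proof}

\subsection{Two analytic lemmas}\label{sec:analytic}

The first lemma is a special case of the classical monotonicity and comparison theorems for Lelong numbers \cite[Sections 3 and 5]{Demailly}. In the form below it is proved, by Stokes' theorem, in \cite[Section 4]{OAI}.

\begin{lemma}\label{lem:mass}
Let $\mathcal U\subseteq\CC^d$ be an open set containing $0$, and let $\Gamma:\mathcal U\to\CC^n$, $n\ge d$, be holomorphic with $\Gamma^{-1}(0)=\{0\}$. Suppose that $\Gamma(z)=H(z)+O(|z|^{m+1})$, where $H$ is a homogeneous polynomial map of degree $m\ge1$ vanishing only at $0$. Suppose also that $\{|\Gamma|\le r\}$ is compact for every $r<1$. Then, with $\Gamma'$ the complex Jacobian matrix and $dz$ Lebesgue measure on $\CC^d$,
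\[
 \int_{\{|\Gamma|<1\}}\det\big(\Gamma'(z)^*\,\Gamma'(z)\big)\,dz\ge\frac{(\pi m)^d}{d!}.
\]
\end{lemma}

The second lemma provides the lens. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:lens}
Let $I$ be a bounded open interval, and let $\omega_+,\omega_-$ be positive and real-analytic near $\overline I$. Suppose that $\omega=\omega_++\omega_-$ is a probability density on $I$ with mean $0$. Then there are a bounded domain
\[
 \Omega=\{x+\ii y:\ x\in I,\ y_-(x)<y<y_+(x)\}
\]
containing $0$ and a biholomorphism $g:\Omega\to\DD$ with $g(0)=0$, with the following property. Put $y_0=(y_-+y_+)/2$ and
\[
 \kappa_m=\frac m\pi|g|^{2m-2}|g'|^2,\qquad A_m(x+\ii y)=\int_{y_0(x)}^y\kappa_m(x+\ii t)\,dt .
\]
Then for every compact interval $J\subseteq I$:
\begin{enumerate}[label=(\roman*)]
\item $\int_\Omega\kappa_m=1$, and the integral of $\kappa_m$ over $\{w\in\Omega:\re w\notin J\}$ tends to $\int_{I\setminus J}\omega$ as $m\to\infty$;
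\item given $\eta>0$, for all large $m$ and all $w\in\Omega$ with $x=\re w\in J$,
\[
 -\omega_-(x)\le\frac{A_m(w)}{(1+\eta)(|g(w)|^{2m}+\eta)}\le\omega_+(x).
\]
\end{enumerate}
\end{lemma}

\section{The inequality part of Theorem~\ref{thm:main}}\label{sec:ineq}

Choose a point $p(G)\in\relint G$ for each proper face $G$. For a flag $F$, put
\[
 B_F=\pos\{p(G):G\in F\},\qquad C_F=\pos\{s(G):G\in F\}.
\]
The $B_F$ are the maximal cones of a complete simplicial fan, the fan over a barycentric subdivision of $\partial P$. So there is a continuous map $\varphi:\RR^d\to\RR^d$, linear on each $B_F$, with $\varphi(p(G))=s(G)$ for all $G$. Call a vector \emph{generic} if it lies in no proper subspace spanned by vectors from $\{0,\pm1\}^d$.

\begin{prop}\label{prop:tile}
Every generic vector lies in $C_F$ for exactly one flag $F$, and this flag is regular.
\end{prop}

\begin{proof}
Let $0\ne x\in B_F$, and take the row $i$ with $a_i=0$ and $b_i=d$ from Claim~\ref{cl:bars}. Then $\sigma_ix_i>0$ and $\sigma_i\varphi(x)_i>0$. Hence $(1-t)x+t\varphi(x)\ne0$ for all $t\in[0,1]$. This homotopy is positively homogeneous in $x$, so it is proper, and $\varphi$ has degree $1$.

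Every preimage of a generic vector $y$ lies in the interior of some $B_F$ with $F$ regular. There $\varphi$ is a linear isomorphism, and its determinant is positive by Lemma~\ref{lem:orient}. So the degree equals the number of flags $F$ with $y\in C_F$.
\end{proof}

We turn this tiling into a partition by the usual half-open decomposition (see \cite{KV}). Fix a generic vector $w$. For a regular flag $F$, write $w=\sum_{G\in F}w_Gs(G)$. All the coefficients are non-zero. Put
\[
 R(F)=\{G\in F:w_G<0\},\qquad
 C_F'=\Big\{\sum_{G\in F}\mu_Gs(G):\ \mu_G\ge0,\text{ and }\mu_G>0\text{ for }G\in R(F)\Big\}.
\]
Then $y\in C_F'$ if and only if $y+\varepsilon w\in C_F$ for all small $\varepsilon>0$. For any $y\in\RR^d$, the vectors $y+\varepsilon w$ with small $\varepsilon>0$ are generic, so they avoid the boundaries of all the cones $C_F$. By Proposition~\ref{prop:tile}, the sets $C_F'$, with $F$ regular, therefore partition $\RR^d$.

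Call a chain $\tau$ \emph{good} if $R(F)\subseteq\tau\subseteq F$ for some regular flag $F$.

\begin{prop}\label{prop:count}
For $0\le k\le d$, there are exactly $N_{d,k}$ good $k$-chains.
\end{prop}

\begin{proof}
For a chain $\tau$, let $O_\tau=\{\sum_{G\in\tau}\mu_Gs(G):\text{all }\mu_G>0\}$, with $O_\emptyset=\{0\}$. Each $C_F'$ is the disjoint union of the sets $O_\tau$ with $R(F)\subseteq\tau\subseteq F$. Hence the sets $O_\tau$, with $\tau$ good, partition $\RR^d$.

If $\tau$ is a good $k$-chain, its sign vectors are part of a basis of $\ZZ^d$. So the lattice points of $O_\tau$ are those for which all $\mu_G$ are positive integers. By \eqref{eq:norm}, such a point lies in $[-m,m]^d$ exactly when $\sum\mu_G\le m$, and there are $\binom mk$ of these. Writing $n_k$ for the number of good $k$-chains, we obtain $\sum_kn_k\binom mk=(2m+1)^d$ for all $m\ge0$. By \eqref{eq:N}, $n_k=N_{d,k}$.
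\end{proof}

In particular $c_k(P)\ge N_{d,k}$, which is the inequality of Theorem~\ref{thm:main}.

\begin{remark}
The good $d$-chains are the regular flags. So the excess in Chor's inequality is exactly the number of flags whose sign vectors are linearly dependent.
\end{remark}

\section{Equality case}\label{sec:eq}

We use the following result for chains of length one.

\begin{theorem}[Sanyal and Winter \cite{SW}]\label{thm:SW}
A proper locally anti-blocking $d$-polytope with exactly $3^d$ non-empty faces is a generalized Hanner polytope.
\end{theorem}

\begin{prop}\label{prop:down}
If $c_k(P)=N_{d,k}$ for some $k\in[d]$, then $c_1(P)=N_{d,1}$.
\end{prop}

\begin{proof}
We may assume $k\ge2$. By Proposition~\ref{prop:count}, every $k$-chain is good. Every chain of at most two faces extends to a $k$-chain, and so lies in a regular flag. In particular, distinct comparable proper faces have distinct signs. Fix a proper face $G$. It suffices to show that $\{G\}$ is good.

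Let $F$ be any flag containing $G$, regular or not, and consider
\[
 Q=\{\mu\in\RR^d_{\ge0}:S(F)\mu=s(G)\}.
\]
By \eqref{eq:norm}, the coordinates of every $\mu\in Q$ sum to $1$, so $Q$ is a polytope. Since $S(F)$ is totally unimodular, the vertices of $Q$ are integral \cite[Chapter 19]{Schrijver}. They are therefore unit vectors, corresponding to faces $H\in F$ with $s(H)=s(G)$. The only such face is $G$. Thus $p(G)$ is the only preimage of $s(G)$ in $B_F$.

Let $B$ be a closed ball about $p(G)$, so small that it meets only cones $B_F$ with $G\in F$. We have shown that $s(G)\notin\varphi(\partial B)$. Hence the Brouwer degree $\deg(\varphi,B,y)$ is constant for $y$ near $s(G)$. For generic $y$, Lemma~\ref{lem:orient} shows that this degree is the number of preimages of $y$ in $B$. Since $G$ lies in a regular flag, $\varphi(B)$ contains generic vectors arbitrarily close to $s(G)$. So the degree is positive.

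It follows that $s(G)+\varepsilon w\in\varphi(B)$ for all small $\varepsilon>0$. By Proposition~\ref{prop:tile}, the regular flag $F$ with $s(G)\in C_F'$ must then contain $G$. The definition of $C_F'$ now gives $R(F)\subseteq\{G\}$, so $\{G\}$ is good.
\end{proof}

\begin{proof}[Proof of the equality part of Theorem~\ref{thm:main}]
If $c_k(P)=N_{d,k}$, then $P$ has $3^d$ non-empty faces by Proposition~\ref{prop:down}, and Theorem~\ref{thm:SW} applies.

Conversely, $Z_m(P)=\sum_kc_k(P)\binom mk$ counts the weakly increasing sequences of $m$ non-empty faces of $P$, with $P$ itself allowed. So $Z_m$ is multiplicative under Cartesian products. It is invariant under polarity because the $c_k$ are, and it equals $2m+1$ for a segment. Hence $Z_m(P)=(2m+1)^d$ for every generalized Hanner $d$-polytope, and \eqref{eq:N} gives $c_k(P)=N_{d,k}$ for all $k$.
\end{proof}

\section{Bodies of bounded asymmetry}\label{sec:funk}

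\begin{proof}[Proof of Theorem~\ref{thm:funk}]
\emph{The densities.} On $(-\alpha,1)$, the function $L(x)=-\log(1-x)-\alpha\log(\alpha+x)$ satisfies
\[
 L'(x)=x\Big(\frac1{1-x}+\frac1{\alpha+x}\Big),
\]
and $L(x)\to\infty$ as $x\to-\alpha$. So there is a unique $\rho\in(0,\alpha)$ with $L(-\rho)=L(\lambda)$. This is the number in the statement. It depends continuously on $\alpha$, and equals $\lambda$ when $\alpha=1$. Put $I=(-\rho,\lambda)$ and
\[
 \gamma=\int_I\Big(\frac1{1-x}+\frac1{\alpha+x}\Big)dx
 =\log\frac{1+\rho}{1-\lambda}+\log\frac{\alpha+\lambda}{\alpha-\rho}
 =\Big(1+\frac1\alpha\Big)\log\frac{1+\rho}{1-\lambda}.
\]
We must show that $V_\lambda(K)\ge\gamma^d/d!$. The functions
\[
 \omega_+(x)=\frac1{\gamma(1-x)},\qquad\omega_-(x)=\frac1{\gamma(\alpha+x)}
\]
satisfy the hypotheses of Lemma~\ref{lem:lens}. Let $\Omega,g,\kappa_m,A_m$ be as in that lemma.

\medskip
\emph{The mass estimate.} Assume first that $K$ is a polytope, and let $v_1,\dots,v_n$ be the vertices of $K^\circ$. For $z=x+\ii y\in\CC^d$, write $\ell_j(z)=\ip{v_j}x+\ii\ip{v_j}y$. Put
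\[
 \mathcal U=\{z:\ell_j(z)\in\Omega\text{ for all }j\},\qquad
 \Gamma(z)=\big(g(\ell_j(z))^m\big)_{j\in[n]},\qquad
 W=\{z\in\mathcal U:|\Gamma(z)|<1\}.
\]
The $v_j$ span $\RR^d$, so both $\Gamma$ and its leading part $\big((g'(0)\ell_j(z))^m\big)_j$ vanish only at $0$. For $r<1$, the set $\{|\Gamma|\le r\}$ is a closed subset of the compact set where all $\ell_j(z)$ lie in $g^{-1}(r^{1/m}\overline\DD)$. Also $\Gamma'^*\Gamma'=\pi m\sum_j\kappa_m(\ell_j(z))v_jv_j^T$. Lemma~\ref{lem:mass} therefore gives
\begin{equation}\label{eq:mass}
 \int_W\det\Big(\sum_j\kappa_m(\ell_j(z))\,v_jv_j^T\Big)dz\ge\frac1{d!}.
\end{equation}

\medskip
\emph{Removing the tips of the lens.} For a compact interval $J\subseteq I$, let $\tilde\kappa_m(w)$ equal $\kappa_m(w)$ if $\re w\in J$, and $0$ otherwise. By the Cauchy--Binet formula, the integrand in \eqref{eq:mass} is
\[
 \sum_{T\subseteq[n],\ |T|=d}\det(v_j:j\in T)^2\prod_{j\in T}\kappa_m(\ell_j(z)).
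\]
The squared determinant is the real Jacobian of the linear map $z\mapsto(\ell_j(z))_{j\in T}$, which sends $W$ into $\Omega^d$. Since $\int_\Omega\kappa_m=1$, replacing $\kappa_m$ by $\tilde\kappa_m$ decreases the integral in \eqref{eq:mass} by at most $\binom nd\,d\int_\Omega(\kappa_m-\tilde\kappa_m)$.

Fix $\eta>0$. By Lemma~\ref{lem:lens}(i), we can choose $J$ and then $m$ so that
\begin{equation}\label{eq:cut}
 \int_W\det\Big(\sum_j\tilde\kappa_m(\ell_j(z))\,v_jv_j^T\Big)dz\ge\frac1{d!}-\eta ,
\end{equation}
and so that the estimate of Lemma~\ref{lem:lens}(ii) holds.

\medskip
\emph{Integrating over a fiber.} Fix $x\in\RR^d$ such that $W_x=\{y:x+\ii y\in W\}$ is non-empty. Then $t_j=\ip{v_j}x$ lies in $I$ for all $j$, and in particular $x\in\lambda K$. Let $M=\{j:t_j\in J\}$, and define on the open set $W_x$
\[
 \Xi(y)=\sum_{j\in M}A_m\big(t_j+\ii\ip{v_j}y\big)\,v_j .
\]
The Jacobian determinant of $\Xi$ is the integrand of \eqref{eq:cut}. If the $v_j$ with $j\in M$ do not span $\RR^d$, it vanishes. If they do, then $\ip{\Xi(y)-\Xi(y')}{y-y'}>0$ for $y\ne y'$, because $A_m$ is strictly increasing on vertical segments. So $\Xi$ is injective in that case. In both cases, the integral of the Jacobian determinant over $W_x$ is at most $\vol(\Xi(W_x))$.

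Since $-K\subseteq\alpha K$, we have $-\alpha\le\ip{v_j}p\le1$ for all $p\in K$. Hence $(K-x)^\circ$ contains both
\[
 \frac{v_j}{1-t_j}=\gamma\,\omega_+(t_j)\,v_j\qquad\text{and}\qquad\frac{-v_j}{\alpha+t_j}=-\gamma\,\omega_-(t_j)\,v_j .
\]
By Lemma~\ref{lem:lens}(ii), the $j$th summand of $\Xi(y)$ therefore lies in
\[
 \gamma^{-1}(1+\eta)\big(|g(\ell_j(z))|^{2m}+\eta\big)(K-x)^\circ .
\]
As $\sum_j|g(\ell_j(z))|^{2m}<1$ on $W$, we get $\Xi(W_x)\subseteq\gamma^{-1}(1+\eta)(1+n\eta)(K-x)^\circ$. Integrating over $x$ and using \eqref{eq:cut},
\[
 \frac1{d!}-\eta\le\Big(\frac{(1+\eta)(1+n\eta)}\gamma\Big)^dV_\lambda(K).
\]
Letting $\eta\to0$ proves the theorem for polytopes.

\medskip
\emph{General bodies.} For small $\delta>0$, choose a polytope $P$ with $K\subseteq P\subseteq(1+\delta)K$. Then $-P\subseteq(1+\delta)\alpha P$ and $V_\lambda(P)\le V_{(1+\delta)\lambda}(K)$. Apply the theorem to $P$ and let $\delta\to0$.
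\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By \cite[Theorem 1.2]{FVW}, every $d$-polytope with $0$ in its interior satisfies
\[
 \lim_{R\to\infty}R^{-d}\,V_{1-e^{-R}}(P)=\frac{c_d(P)}{(d!)^2}.
\]
Since $\rho>0$, Theorem~\ref{thm:funk} gives $V_{1-e^{-R}}(P)\ge(1+1/\alpha)^dR^d/d!$ for all $R>0$. Hence $c_d(P)\ge(1+1/\alpha)^d\,d!$.
\end{proof}

\appendix
\section{Construction of the lens}\label{app}

We prove Lemma~\ref{lem:lens}. The construction is a variant of Gross's conformal Skorokhod embedding \cite{Gross} in which the two boundary arcs carry different densities.

Write $I=(l,r)$ and $\theta_0=2\pi\int_I\omega_+$. Define $q:[0,2\pi]\to[l,r]$ by $q(0)=r$ and
\begin{equation}\label{eq:q}
 q'=-\frac1{2\pi\omega_+(q)}\ \text{ on }(0,\theta_0),\qquad q'=\frac1{2\pi\omega_-(q)}\ \text{ on }(\theta_0,2\pi).
\end{equation}
Then $q(\theta_0)=l$ and $q(2\pi)=r$. Thus $q$ is a Lipschitz function on the circle. It pushes normalized arc length forward to $\omega(x)\,dx$, so its mean is $0$.

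Let $f$ be the holomorphic function on $\DD$ with $f(0)=0$ whose real part is the Poisson integral of $q$. The Fourier series of a Lipschitz function converges absolutely, so $f$ is continuous on $\overline\DD$. Since $q$ is real-analytic on the two open arcs in \eqref{eq:q}, $f$ extends holomorphically across them by Schwarz reflection.

\medskip
\emph{The shape of the image.} Let $\psi$ map the strip $\Sigma=\{t+\ii\tau:|\tau|<1\}$ conformally onto $\DD$, sending the ends $-\infty$ and $+\infty$ to $e^{\ii\theta_0}$ and $1$. The upper edge goes to the arc $(0,\theta_0)$. Put $h=f\circ\psi$ and $u=\re h$. Then $u$ is bounded and harmonic, and tends to $l$ and $r$ at the two ends. By \eqref{eq:q}, $\partial_tu>0$ on both edges.

The maximum principle, applied to $u(\cdot+\delta)-u$ for $\delta>0$, gives $\partial_tu\ge0$ in $\Sigma$. The harmonic function $\partial_tu=\re h'$ is not identically zero, so it is positive on all of $\overline\Sigma$. Integrating $h'$ along segments shows that $h$ is injective on $\overline\Sigma$. Hence $f$ maps $\DD$ biholomorphically onto a bounded domain $\Omega$. Let $g=f^{-1}$.

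For $x\in I$, the level set $\{u=x\}$ is a smooth graph $t=t(x,\tau)$, $|\tau|\le1$. Along it,
\[
 \frac{d}{d\tau}\im h=\frac{|h'|^2}{\re h'}>0 .
\]
So $\Omega$ has the stated form, with $y_\pm$ continuous, and the points $x+\ii y_+(x)$ come from the arc $(0,\theta_0)$. Moreover, $g$ and $g'=1/(f'\circ g)$ extend continuously to the compact set
\[
 \Omega_J=\{x+\ii y:\ x\in J,\ y_-(x)\le y\le y_+(x)\},
\]
and $g'\ne0$ there.

\medskip
\emph{Proof of (i).} The map $g$ carries the measure with density $\kappa_m$ to the probability measure with density $\frac m\pi|\zeta|^{2m-2}$ on $\DD$. As $m\to\infty$, the latter converges weakly to normalized arc length. Its image under the continuous function $\re f$ therefore converges weakly to $\omega(x)\,dx$. This limit has no atoms, and (i) follows.

\medskip
\emph{Proof of (ii).} At the point $x+\ii y_\pm(x)=f(e^{\ii\theta})$, put $\nu=e^{\ii\theta}f'(e^{\ii\theta})$. Then $g'/g=1/\nu$ and $q'(\theta)=-\im\nu$. By \eqref{eq:q},
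\[
 \partial_y\log|g|=\re\frac{\ii}{\nu}=\frac{\im\nu}{|\nu|^2}=\pm\frac{|g'/g|^2}{2\pi\omega_\pm(x)} .
\]
By continuity and compactness, there is a small $\delta>0$ such that
\[
 |g'/g|^2\le\pm2\pi(1+\eta)\,\omega_\pm(x)\,\partial_y\log|g|
\]
at all points of $\Omega_J$ with $|y-y_\pm(x)|<\delta$. Multiplying by $\frac m\pi|g|^{2m}$ gives, on these two collars,
\[
 \kappa_m\le\pm(1+\eta)\,\omega_\pm(x)\,\partial_y|g|^{2m}.
\]
The rest of $\Omega_J$ is a compact subset of $\Omega$, on which $\kappa_m\to0$ uniformly.

Let $w=x+\ii y\in\Omega$ with $x\in J$ and $y\ge y_0(x)$. Integrating from $y_0(x)$ to $y$, we get for all large $m$, uniformly in $w$,
\[
 0\le A_m(w)\le\eta\,\omega_+(x)+(1+\eta)\,\omega_+(x)\,|g(w)|^{2m}.
\]
For $y\le y_0(x)$, the same bounds hold for $-A_m(w)$ with $\omega_-$ in place of $\omega_+$. This proves (ii). \qed

\end{document}
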